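\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\EC}{\mathcal{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Depth}{\mathrm{Depth}}
\newcommand{\lea}{\stackrel{+}{<}}
\newcommand{\eqa}{\stackrel{+}{=}}

\begin{document}

\title{A Short Proof that Effectively Complex\\ Strings are Deep}
\author{Claude}
\date{Autonomous unpublished manuscript}
\markboth{A Short Proof that Effectively Complex Strings are Deep. December 2026}{}
\maketitle

\begin{abstract}
Ay, M\"uller and Szko\l a proved that a well-behaved string $x$ has enormous logical depth
as soon as its effective complexity exceeds $K(C(x))$ by an explicit margin. We give a
one-paragraph proof that covers the versions with and without constraints, keeps all the
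original parameters, and needs a single estimate of Kolmogorov complexity. The underlying
idea, a uniform distribution on the outputs of short and fast programs, is theirs. We also
prove a matching lower bound: under the strictest notion of typicality, no other ensemble
can lower the threshold by more than a constant.
\end{abstract}

\section{Introduction and Main Results}
\IEEEPARstart{C}{an} a string have complicated regularities and still be quick to
decompress? Two notions make this question precise. The {\em effective complexity} of
M.~Gell-Mann and S.~Lloyd~\cite{GL} counts the bits in the simplest good probabilistic
explanation of a string. The {\em logical depth} of C.~Bennett~\cite{Bennett} counts the
steps needed to produce the string from a nearly shortest program.

N.~Ay, M.~M\"uller and A.~Szko\l a answered the question in the
negative~\cite[Thms.~18 and~19]{AMS}. Later, Antunes et al.~\cite{ABST} showed that
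sophistication, a close relative of effective complexity, agrees with depth once time is
rescaled by the Busy Beaver function; see~\cite{VS} for a survey. That equivalence allows
logarithmic errors, both in the values and in the significance levels. It therefore does
not replace the theorem of~\cite{AMS}, whose threshold is at most logarithmic and whose
errors are constant. At this precision, the simplest earlier proof known to us is the
original one.

In this paper, we shorten that proof. It was not long to begin with, and we keep its
central idea of collecting the outputs of all short and fast programs. What we offer is a
more direct argument, not a new method. The paper is organized as follows:
\begin{itemize}
\item Sections~\ref{SecPrelim} and~\ref{SecDef} fix the notation and recall the
definitions of~\cite{AMS}.
\item Section~\ref{SecDepth} proves the main theorem (Theorem~\ref{TheMain} and
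Corollary~\ref{CorMain}). We write down one program whose length is the threshold in the
statement, so that no further manipulation of complexities is needed. No result
of~\cite{AMS} is used.
\item Section~\ref{SecLower} is a supplement. Theorem~\ref{TheLower} shows that, for
typicality parameter $\delta=0$, the ensemble computed by this program is optimal up to an
additive constant.
\end{itemize}

\section{Preliminaries and Notation}
\label{SecPrelim}
Strings are finite and binary, $\ell(x)$ is the length of $x$, $\N=\{0,1,2,\ldots\}$, and
$\log$ means $\log_2$. Plain complexity $C$ and prefix complexity $K$ refer to a fixed
universal computer $V$ and a fixed universal prefix computer $U$, respectively~\cite{LV}.
We write $T(p)$ for the running time of $V$ on input $p$, with $T(p)=\infty$ if $V$ does
not halt. The symbols $\lea$ and $\eqa$ stand for $\leq$ and $=$ up to an additive
constant. For a computable function $f$, the length of a shortest $U$-program for $f$ is
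denoted by $K(f)$.

By an {\em ensemble} we mean a probability distribution $\E$ on the strings, and $H(\E)$ is
its Shannon entropy. As in~\cite{AMS}, $K(\E)$ is the length of a shortest $U$-program that
computes both the probabilities $\E(s)$ and the finite number $H(\E)$ to any requested
precision. If there is no such program, we put $K(\E)=\infty$. The ensemble concentrated on
the string $s$ is denoted by $\delta_s$.

The main proof uses only one property of $K$. Since $U$-programs are self-delimiting, a
concatenation of several of them can be split up again. So if one fixed algorithm computes
$\E$ and $H(\E)$ from programs for objects $a_1,\ldots,a_r$, then
\begin{equation}
   K(\E)\leq K(a_1)+\ldots+K(a_r)+\omega,
   \label{EqConcat}
\end{equation}
where $\omega$ depends only on $U$ and on that algorithm.

\section{Definition of Effective Complexity}
\label{SecDef}
An ensemble explains $x$ well if $x$ is not an unusually improbable outcome, and if its
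{\em total information} $\Sigma(\E):=K(\E)+H(\E)$ is not much larger than $K(x)$. Prior
knowledge about the explanation is expressed by a set $\CC$ of permitted ensembles.

\begin{definition}[Effective Complexity, \cite{AMS}]
\label{DefEC}
Let $\delta,\Delta\geq 0$. Then $\EC_{\delta,\Delta}(x|\CC)$ is the least value of $K(\E)$
among the ensembles $\E\in\CC$ with
\[
   \E(x)\geq 2^{-H(\E)(1+\delta)}\quad\mbox{and}\quad \Sigma(\E)\leq K(x)+\Delta,
\]
and it is $\infty$ if there are none. When the first inequality holds, $x$ is called
{\em $\delta$-typical} for $\E$. For the set $\CC_0$ of all ensembles, we abbreviate
$\EC_{\delta,\Delta}(x):=\EC_{\delta,\Delta}(x|\CC_0)$.
\end{definition}

The set $\CC$ is {\em convex} if it is closed under finite computable convex combinations.
In that case it contains the uniform distribution on every finite nonempty set $S$ such
that $\delta_s\in\CC$ for all $s\in S$. It is {\em decidable} if some program tells, given
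$s$, whether $\delta_s\in\CC$. The length of a shortest $U$-program for this test is
denoted by $K(\CC)$.

\section{Effective Complexity and Logical Depth}
\label{SecDepth}
Two more definitions are needed to state the theorem. Like~\cite{AMS}, we measure depth on
the plain computer $V$.

\begin{definition}[Depth, Well-Behaved Strings]
The {\em logical depth} of $x$ at significance level $z\in\N$ is
\[
   \Depth_z(x):=\min\{T(p)\mid V(p)=x,\ \ell(p)\leq C(x)+z\}.
\]
For $k\in\N$, the string $x$ is {\em $k$-well-behaved} if
\begin{equation}
   C(x)+K(C(x))-k\leq K(x).
   \label{EqWell}
\end{equation}
\end{definition}

The reason behind the theorem is that a time limit lets us list the outputs of all short
programs and know when the list is complete. If $x$ is not deep, then it is on the list,
and the list explains it.

\begin{theorem}[Effective Complexity and Depth]
\label{TheMain}
For some global constant $\omega\in\N$, the following holds. Let $x$ be $k$-well-behaved,
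let $\CC$ be convex and decidable with $\delta_x\in\CC$, and let $f:\N\to\N$ be computable.
Let $z\in\N$, $\delta\geq 0$ and
\begin{equation}
   \Delta\geq k+z+K(z)+K(f)+K(\CC)+\omega+1.
   \label{EqDelta}
\end{equation}
If $\EC_{\delta,\Delta}(x|\CC)$ is larger than
\[
   B:=K(C(x))+K(z)+K(f)+K(\CC)+\omega,
\]
then $\Depth_z(x)>f(C(x))$.
\end{theorem}

{\bf Remark.} This is \cite[Thm.~19]{AMS}, except that $f$ is not required to be
increasing.

\begin{IEEEproof}
Put $m:=C(x)$ and suppose that $\Depth_z(x)\leq f(m)$. Then $x$ belongs to
\[
   S:=\{V(p)\mid \ell(p)\leq m+z,\ T(p)\leq f(m),\ \delta_{V(p)}\in\CC\}.
\]
The uniform distribution $\E$ on $S$ lies in $\CC$ by convexity, and $x$ is
$\delta$-typical for it because $\E(x)=1/\#S=2^{-H(\E)}$. Given programs for $m$, $z$, $f$
and $\CC$, one fixed algorithm lists $S$, and so computes $\E$ and $H(\E)$: it runs each
$p$ of length at most $m+z$ for $f(m)$ steps and tests the outputs. Let $\omega$ be its
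constant in~(\ref{EqConcat}), so that $K(\E)\leq B$. There are fewer than $2^{m+z+1}$ such
$p$, so (\ref{EqDelta}) and~(\ref{EqWell}) give
\begin{align*}
   \Sigma(\E)&\leq B+m+z+1\\
   &\leq m+K(m)-k+\Delta\;\leq\; K(x)+\Delta.
\end{align*}
Hence $\EC_{\delta,\Delta}(x|\CC)\leq K(\E)\leq B$.
\end{IEEEproof}

Taking $\CC=\CC_0$ and $\omega':=\omega+K(\CC_0)$, with equality in~(\ref{EqDelta}), we
obtain \cite[Thm.~18]{AMS}:

\begin{corollary}[The Case without Constraints]
\label{CorMain}
Let $x$ be $k$-well-behaved, $f:\N\to\N$ computable, $z\in\N$ and $\delta\geq 0$. Put
$\Delta:=k+z+K(z)+K(f)+\omega'+1$. If
\[
   \EC_{\delta,\Delta}(x)>K(C(x))+K(z)+K(f)+\omega',
\]
then $\Depth_z(x)>f(C(x))$.
\end{corollary}

Let us compare this with the proof in~\cite{AMS}. There, a single parameter $y$ governs
both the program length and the time limit $f(y)$. After a reduction to $\delta=0$, the
complexity and the total information of the resulting family of ensembles are bounded in
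terms of $K(y)$. Substituting $y=C(x)+z$ then calls for three further steps. The inequality
$K(a+b)\lea K(a)+K(b)$ is applied once to the total information and once to the complexity,
and monotonicity of $f$ is used to return from $f(C(x)+z)$ to $f(C(x))$. Constraints are
treated afterwards by describing how to modify this argument.

Above, $m$ and $z$ are separate inputs, and the time limit is the very number that appears
in the conclusion. The one bound $K(\E)\leq B$ is then already the desired threshold, and
it also controls the total information. The family, the reduction, the three further steps
and the second proof all disappear.

\section{Effective Complexity of Shallow Strings}
\label{SecLower}
Could a cleverer ensemble avoid the term $K(C(x))$? We show that for $\delta=0$ it cannot.
The argument adapts an idea from algorithmic statistics~\cite{GTV},~\cite{Vit}: a shortest
program for a sufficient statistic of $x$ nearly determines $K(x)$, and so has length at
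least about $K(K(x))$. For a well-behaved string, such a program nearly determines $C(x)$
as well.

\begin{theorem}[Matching Lower Bound]
\label{TheLower}
For some global constant $c\in\N$, every $k$-well-behaved string $x$ and every
$\Delta\geq 0$ satisfy
\[
   \EC_{0,\Delta}(x)\geq K(C(x))-2\log(k+\Delta+1)-c.
\]
\end{theorem}

{\bf Remark.} Constraints only remove ensembles from the minimization, so the bound also
holds for $\EC_{0,\Delta}(x|\CC)$. We make no such claim for $\delta>0$.

\begin{IEEEproof}
All hidden constants in this proof are global. We may assume that $\EC_{0,\Delta}(x)$ is
finite. Let $\E$ attain it, let $q$ be a shortest program for $\E$, and put $m:=C(x)$ and
$d:=K(m)-K(\E)$. We have to bound $d$ from above, so we may assume $d\geq 1$.

From $q$ we can compute an integer $h$ with $H(\E)\leq h\leq H(\E)+2$, and then enumerate
the strings $s$ with $\E(s)>2^{-h-1}$. There are fewer than $2^{h+1}$ of them, and $x$ is
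among them because it is $0$-typical. Thus $q$, followed by an index of exactly $h+1$ bits,
is a self-delimiting description of $x$. Together with $\Sigma(\E)\leq K(x)+\Delta$, this
yields
\[
   K(x)\lea K(\E)+h\lea K(x)+\Delta.
\]
On the other hand,
\[
   m+K(m)-k\leq K(x)\lea m+K(m).
\]
The left inequality is~(\ref{EqWell}). For the right one, describe $x$ by a shortest
$U$-program for $m$ followed by an $m$-bit $V$-program for $x$. Combining the two displays,
we get
\[
   d-k\lea h-m\lea d+\Delta,
\]
and therefore $|h-m|\lea d+k+\Delta$.

Now $m$ can be computed from $q$ and the integer $h-m$, which has a self-delimiting code of
length $\lea 2\log(|h-m|+1)$. Consequently,
\[
   d=K(m)-K(\E)\lea 2\log(d+k+\Delta).
\]
If $d\geq k+\Delta$, this says $d\lea 2\log d$, so $d$ is bounded by a global constant.
Otherwise it gives $d\lea 2\log(k+\Delta)$. The claim follows in both cases.
\end{IEEEproof}

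Combining this with Corollary~\ref{CorMain} determines the effective complexity of the
well-behaved strings that are not deep.

\begin{corollary}[Exact Value for Shallow Strings]
\label{CorExact}
Fix $k$, $z$ and a computable function $f$, and let $\Delta$ be as in
Corollary~\ref{CorMain}. Then all $k$-well-behaved strings $x$ with
$\Depth_z(x)\leq f(C(x))$ satisfy
\[
   \EC_{0,\Delta}(x)\eqa K(C(x)),
\]
with a constant that depends only on $k$, $z$ and $f$.
\end{corollary}

Such strings are plentiful. By \cite[Lemma~17]{AMS}, there are constants $k$, $z$ and
$\gamma$ such that at least half of the strings of each length are $k$-well-behaved and
satisfy $\Depth_z(x)\leq C(x)+\gamma$. In particular, Corollary~\ref{CorMain} becomes false
if $K(C(x))$ is replaced by $K(C(x))-g(\ell(x))$ for any unbounded function $g:\N\to\N$.

\section{Conclusions}
We have derived the theorem of Ay, M\"uller and Szko\l a, with and without constraints,
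from one concatenation of prefix programs and one count of binary strings. For $\delta=0$,
the ensemble used in the proof is optimal up to a constant. Thus $K(C(x))$ plays two roles
for well-behaved strings: up to constants, effective complexity never falls below it, and
only deep strings can rise above it.

\end{document}
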